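\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vep}{\varepsilon}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\P}{\longrightarrow}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\Xu}{X^{\uparrow}}
\newcommand{\Xd}{X^{\downarrow}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Condition}[Lemma]{Condition}

\begin{document}

\title{The range of Pearson's degree correlation\\ in graphs with heavy-tailed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pearson's correlation between the degrees of neighbouring vertices is the standard measure of assortativity. Van der Hofstad and Litvak proved that it has no negative limit points in scale-free graphs with tail exponent $\gamma\in(1,3)$. Kaufmann, Schaller, Bl\"asius and Lengler proved that for $\gamma<4/3$ it is nevertheless negative in every large simple graph.

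We replace the first result by a necessary and sufficient condition. Suppose only that the size-biased degree has a coefficient of variation bounded away from zero. Then no sequence of simple graphs with the given degrees is asymptotically disassortative if and only if the mean absolute deviation of the size-biased degree is negligible compared to its standard deviation. We also determine the largest sum of degree products over the edges, up to absolute constants, for every degree sequence. For regularly varying degrees with any exponent $\gamma>1$, we find the asymptotics of the smallest and the largest value of Pearson's coefficient, including the leading constants. The sharp threshold in the second result is $\gamma^*=(\sqrt{17}-1)/2$, and below it the coefficient is asymptotically a function of the degrees alone. For a pure power law with $\gamma=3$, the attainable limits form the interval $[0,3/4]$.
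\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the values that the degree-degree correlation of a graph can take once its degrees are fixed. The case of most interest is that of \emph{scale-free} networks, where the fraction of vertices with degree above $x$ decays roughly as $x^{-\gamma}$. We call $\gamma$ the tail exponent. Many authors use the exponent $\tau=\gamma+1$ of the probability mass function instead.

Newman \cite{Newman} proposed to describe the mixing pattern of a graph $G$ by Pearson's correlation coefficient $\rho(G)$ of the degrees at the two ends of a random edge. The graph is called \emph{assortative} when $\rho(G)>0$ and \emph{disassortative} when $\rho(G)<0$. When the third powers of the degrees are uniformly integrable, $\rho$ converges under local convergence of the graphs; see \cite{PH} for this and related results. For heavier tails the measure breaks down. Van der Hofstad and Litvak \cite[Theorem 3.1]{HL} consider graphs $G_n$ on $n$ vertices in which, for some $\gamma\in(1,3)$, the number of edges, the largest degree and the sum of the squared degrees have orders $n$, $n^{1/\gamma}$ and $n^{\max(1,2/\gamma)}$. They prove that every limit point of $\rho(G_n)$ is non-negative, however the graphs are wired. Their proof bounds $\rho(G_n)$ from below by a quantity $\rho^-$ that depends only on the degrees and tends to zero. A version for directed graphs is in \cite{HoornLitvak}.

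This leaves open exactly which degree sequences rule out disassortativity, and which values of $\rho$ they allow. The strongest rigorous result for arbitrary wirings that we know is due to Kaufmann, Schaller, Bl\"asius and Lengler \cite[Theorem 1.1]{KSBL}. They show that for $1<\gamma<4/3$, every simple graph with power-law degrees has a negative coefficient of order $n^{1/\gamma-1}$. For the erased configuration model and rank-1 inhomogeneous random graphs with $1<\gamma<2$, a limit law at this scale is proved in \cite{HHLS}.

Extremal wirings have also been studied in the physics literature. Menche, Valleriani and Lipowsky \cite{MVL} use scaling arguments and simulations to predict how fast the extreme values of $\rho$ vanish, and that even the maximum is negative for small $\gamma$. To the best of our knowledge, the crossover exponent $\gamma^*$ below already appears in their heuristic analysis, and we do not claim its prediction. Yang, Pan and Zhou \cite{YPZ} compute the limiting minimum in a continuum approximation by pairing large degrees with small ones. The same pairing is shown to minimize Spearman's rho in \cite{HPS}. For a single degree sequence the extreme values can be computed algorithmically \cite{Winterbach}.

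We prove three main results about the smallest value $\rmin$ and the largest value $\rmax$ of $\rho$ over the simple graphs with given degrees. Theorem~\ref{thm:criterion} turns the result of \cite{HL} into an equivalence, without assuming sparsity or a power law. Its main part shows that the bound $\rho^-$ is attained up to a constant factor, unless the degrees are asymptotically regular. Theorem~\ref{thm:upper} treats the upper end for every degree sequence. It gives a necessary and sufficient condition for all wirings to have $\rho\sim\rho^-$. Theorem~\ref{thm:range} gives the asymptotics of $\rmin$ and $\rmax$ for all regularly varying degrees with $\gamma>1$, and shows that the values in between are filled. It follows that the threshold $4/3$ in \cite{KSBL} can be raised to
\[
\gamma^*=\frac{\sqrt{17}-1}{2}\approx1.5616,
\]
and no further. Table~\ref{tab:orders} summarizes the outcome for pure power laws.

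\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
tail exponent & $\rmin$ & $\rmax$\\
\hline
$1<\gamma<\gamma^*$ & $\asymp -n^{1/\gamma-1}$ & $\sim\rmin$\\
$\gamma^*<\gamma<2$ & $\asymp -n^{1/\gamma-1}$ & $\asymp n^{4/(\gamma+1)-3/\gamma}$\\
$2<\gamma<3$ & $\asymp -n^{1-3/\gamma}$ & $\asymp n^{4/(\gamma+1)-3/\gamma}$\\
$\gamma=3$ & $\asymp -1/\log n$ & $\to 3/4$\\
$\gamma>3$ & $\to$ a negative constant & $\to1$\\
\hline
\end{tabular}
\caption{\small The extreme values of Pearson's coefficient for pure power laws. Theorem~\ref{thm:range} gives the leading constants and also covers $\gamma=\gamma^*$ and $\gamma=2$.}
\label{tab:orders}
\end{table}

Section~\ref{sec:prelim} fixes the notation and develops two tools, switchings and fractional realizations. Section~\ref{sec:general} deals with general degree sequences and Section~\ref{sec:scalefree} with scale-free ones. In Section~\ref{sec:iid} we apply the results to random graphs with i.i.d.\ degrees. Section~\ref{sec:discussion} discusses the consequences and what remains open.

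\section{Degree correlations for prescribed degrees}\label{sec:prelim}

We define Pearson's coefficient in Section~\ref{sec:def}. In Section~\ref{sec:switch} we derive local properties of the extremal graphs, and in Section~\ref{sec:frac} we compare graphs with weighted graphs.

\subsection{Definitions and notations}\label{sec:def}

Let $d_1\ge\dots\ge d_n\ge1$ be integers, not all equal. A \emph{realization} is a simple graph on $[n]=\{1,\dots,n\}$ in which vertex $i$ has degree $d_i$. The degrees are \emph{graphical} if a realization exists. The degrees depend on $n$, and limits are taken as $n\to\infty$, possibly along a subsequence. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if $a_n/b_n$ eventually lies between two positive constants. Put
\[
S_p=\sum_i d_i^p,\qquad \ell=S_1,\qquad \vol(B)=\sum_{i\in B}d_i .
\]

Each edge is counted as two directed edges. Let $(X_n,Y_n)$ be the degrees at the two ends of a uniformly chosen directed edge. Both have the size-biased law $\P(X_n=k)=\vol(\{i:d_i=k\})/\ell$, which does not depend on the realization. We use three parameters of this law:
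\begin{equation}\label{eq:param}
m=\E[X_n]=\frac{S_2}{\ell},\qquad
\sigma^2=\Var(X_n)=\frac{S_3}{\ell}-m^2,\qquad
\theta=\E[(1-X_n/m)_+]=\frac{\E|X_n-m|}{2m}.
\end{equation}
The parameter $\theta\in[0,1)$ measures irregularity. It tends to zero exactly when $X_n/m\to1$ in probability.

For a symmetric matrix $W$, let $T(W)=\sum_{i,j}W_{ij}d_id_j$. We identify a graph with its adjacency matrix, so that $T(G)$ is twice the $s$-metric of \cite{LADW}. Pearson's coefficient is
\begin{equation}\label{eq:rho}
\rho(G)=\frac{T(G)/\ell-m^2}{\sigma^2}=\frac{T(G)-S_2^2/S_1}{S_3-S_2^2/S_1}.
\end{equation}
Dropping $T(G)$ gives the lower bound $\rho^-=-m^2/\sigma^2$ of \cite{HL}. We write $T_{\min},T_{\max},\rmin,\rmax$ for the extreme values over all realizations, and call the graphs attaining them \emph{minimizers} and \emph{maximizers}.

\subsection{Switchings}\label{sec:switch}

Let $(a,b)$ and $(c,e)$ be directed edges on four distinct vertices, such that $ae$ and $cb$ are not edges. A \emph{switching} replaces $ab$ and $ce$ by $ae$ and $cb$. It preserves the degrees and changes $T$ by
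\begin{equation}\label{eq:switch}
-2(d_a-d_c)(d_b-d_e).
\end{equation}
We write $N[a]$ for the set consisting of $a$ and its neighbours.

\begin{Lemma}[Blocked switchings]\label{lem:block}
Suppose that a minimizer has a directed edge $(a,b)$ with $d_a>s$ and $d_b>t$. Then it has at most $td_a+sd_b$ directed edges $(c,e)$ with $d_c\le s$ and $d_e\le t$.
\end{Lemma}

\begin{proof}
Such an edge has $c\ne a$ and $e\ne b$. It must have $e\in N[a]$ or $c\in N[b]$, since otherwise a switching would decrease $T$. The set $N[a]\setminus\{b\}$ has $d_a$ elements, so at most $td_a$ edges are of the first kind. Likewise at most $sd_b$ are of the second kind.
\end{proof}

For a random variable $X$ with distribution function $F$, let $(\Xu,\Xd)=(F^{-1}(U),F^{-1}(1-U))$, where $U$ is uniform on $(0,1)$. If $X\ge0$ has finite mean, then Hoeffding's covariance formula gives
\[
\Cov(\Xu,\Xd)=-\iint\min\{F(s)F(t),(1-F(s))(1-F(t))\}\,ds\,dt .
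\]
This is finite, and it is strictly negative unless $X$ is constant. The role of this coupling is known from \cite{HPS,YPZ}. We need a version that allows hubs to carry part of the mean.

\begin{Lemma}[Extremal graphs with tight degrees]\label{lem:tight}
Suppose that the degrees are graphical and that $X_n\convd X$.\\
(a) For maximizers, $\P(X_n\ne Y_n)\to0$.\\
(b) If $m\to\E[X]+\eta<\infty$, where $\eta\ge0$, then
\[
\limsup_{n\to\infty}\,(T_{\min}/\ell-m^2)\le\Cov(\Xu,\Xd)-\eta^2 .
\]
If $\eta=0$, then $T_{\min}/\ell-m^2\to\Cov(\Xu,\Xd)$.
\end{Lemma}

\begin{proof}
(a) Fix $k\ne l$, and suppose that $(a,b)$ is an edge with degrees $(k,l)$. By \eqref{eq:switch}, every edge $(c,e)$ with degrees $(l,k)$ has $e\in N[a]$ or $c\in N[b]$. So there are at most $k(k+1)+l(l+1)$ such edges, and $\P(X_n=l,Y_n=k)\to0$. The claim follows by tightness.

(b) Tightness gives $d_1=o(\ell)$, because $\P(X_n=d_1)\ge d_1/\ell$. Take minimizers, and let $(X,Y)$ be a subsequential limit of $(X_n,Y_n)$. If $\P(X>s,Y>t)>0$ for integers $s,t$, then Lemma~\ref{lem:block} gives
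\[
\P(X_n\le s,Y_n\le t)\le(s+t)d_1/\ell\to0 .
\]
One of these two quadrants therefore has probability zero in the limit. This means that $\P(X\le s,Y\le t)=(F(s)+F(t)-1)_+$, so $(X_n,Y_n)\convd(\Xu,\Xd)$.

Let $x_0$ be the smallest value of $X$, and take an integer $M\ge x_0$ with $\P(X>M)<\P(X=x_0)$. Then $\P(X_n\le M,Y_n\le x_0)$ stays bounded away from zero. By Lemma~\ref{lem:block}, for large $n$ all neighbours of vertices with degree above $M$ have degree at most $x_0$. Hence
\[
\E[X_nY_n]\le\E[X_nY_n;\,X_n\le M,Y_n\le M]+2x_0\E[X_n;\,X_n>M].
\]
Letting $n\to\infty$ and then $M\to\infty$ gives $\limsup\E[X_nY_n]\le\E[\Xu\Xd]+2x_0\eta$. Now subtract $(\E[X]+\eta)^2$ and use $x_0\le\E[X]$. For $\eta=0$, the matching lower bound is Fatou's lemma.
\end{proof}

\subsection{Fractional realizations}\label{sec:frac}

A \emph{fractional realization} is a symmetric matrix with entries in $[0,1]$, zero diagonal and row sums $d_i$. The following rounding argument goes back to Fulkerson, Hoffman and McAndrew \cite{FHM}. We include it in order to track the change in $T$.

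\begin{Lemma}[Rounding]\label{lem:round}
If $\ell$ is even and $W$ is a fractional realization, then the degrees are graphical, and
\[
T_{\min}-2S_2\le T(W)\le T_{\max}+2S_2 .
\]
\end{Lemma}

\begin{proof}
Since $T$ is linear, we may assume that $W$ is an extreme point of the polytope of fractional realizations. Consider the graph formed by the pairs $ij$ with $0<W_{ij}<1$. By extremality, the columns of its vertex-edge incidence matrix are linearly independent. It has no vertex of degree one, since the row sums are integers. So its non-trivial components are odd cycles, and $W=1/2$ on these cycles. Their number is even, because $\ell/2$ is an integer.

Group the cycles in pairs. For each pair choose a vertex $u$ on one cycle and a vertex $v$ on the other, so that $W_{uv}\in\{0,1\}$. On each of the two cycles, take the matching that covers all vertices except the chosen one. If $W_{uv}=0$, give weight $1$ to $uv$ and to the matchings, and weight $0$ to the other cycle edges. If $W_{uv}=1$, give weight $0$ to $uv$ and to the matchings, and weight $1$ to the other cycle edges. The result is a realization. The absolute changes in each row add up to at most $2$. Since $d_id_j\le(d_i^2+d_j^2)/2$, the value of $T$ changes by at most $2S_2$.
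\end{proof}

\section{General degree sequences}\label{sec:general}

In this section we make no power-law assumption, and the graphs may be dense. We treat $\rmin$ in Section~\ref{sec:lower} and $\rmax$ in Section~\ref{sec:upper}.

\subsection{When do disassortative graph sequences exist?}\label{sec:lower}

\begin{Theorem}[Criterion for asymptotic non-negativity of Pearson's coefficient]\label{thm:criterion}
Consider any sequence of graphical degree sequences.\\
(a) Let $t$ be the smallest integer with $\P(X_n>t)\le1/4$. Then, for every $n$,
\[
-\min(1,2\theta)\,\frac{m^2}{\sigma^2}\le\rmin\le-\Big(1-\frac{4t}{m}\Big)\frac{m^2}{\sigma^2}.
\]
(b) If $\liminf\theta>0$, then $\rmin\asymp\rho^-$.\\
(c) Suppose that $\liminf\sigma/m>0$. Then $\liminf\rho(G_n)\ge0$ holds for every sequence of realizations $(G_n)$ if and only if
\begin{equation}\label{eq:criterion}
\E|X_n-m|=o(\sigma).
\end{equation}
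\end{Theorem}

When $\liminf\theta>0$, the hypothesis of (c) holds and \eqref{eq:criterion} is equivalent to $S_2^2=o(S_1S_3)$. The assumptions of \cite[Theorem 3.1]{HL} give $m=o(\sigma)$, and hence \eqref{eq:criterion}. More generally,
\begin{equation}\label{eq:mosigma}
m=o(\sigma)\quad\text{whenever $(X_n)$ is tight and $\E[X_n^2]\to\infty$,}
\end{equation}
because $m\le M+(\E[X_n^2]\P(X_n>M))^{1/2}$ for every $M$. This covers all graph sequences whose degree distribution and mean degree converge, with a limit that has finite mean and infinite third moment.

The hypothesis of (c) only excludes nearly regular degrees, and neither implication survives without it. A disjoint union of $\lfloor\sqrt n\rfloor$ stars with three leaves and one long cycle satisfies \eqref{eq:criterion}, but has $\rho=-1$. The complete graph with $n/4$ disjoint edges removed violates \eqref{eq:criterion}. Yet it is the only realization of its degrees up to isomorphism, and it has $\rho=O(1/n)$.

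The main work is in part (b), since a simple graph may leave little room for rewiring. We start from the fractional realization of maximal entropy, known as the $\beta$-model \cite{CDS}. Its tendency towards negative correlations was observed in \cite{ParkNewman}. We then show that either this matrix is already sufficiently disassortative, or it has room to be made so.

Call a symmetric matrix $W$ with entries in $[0,1]$, and possibly non-zero diagonal, \emph{ordered} if for all $a\le c$ and $b\le e$,
\begin{equation}\label{eq:ordered}
W_{ab}\ge W_{cb}\qquad\text{and}\qquad \Delta_{acbe}:=W_{ae}W_{cb}-W_{ab}W_{ce}\ge0 .
\end{equation}

\begin{Lemma}[Ordered fractional realizations]\label{lem:entropy}
Every graphical degree sequence has a fractional realization that becomes ordered after suitable entries in $[0,1]$ are placed on its diagonal.
\end{Lemma}

\begin{proof}
Let $A$ be a realization and $\vep\in(0,1)$. Consider the symmetric matrices with zero diagonal, entries in $[0,1]$ and row sums $(1-\vep)d_i+\vep(n-1)/2$. One of them has the off-diagonal entries $(1-\vep)A_{ij}+\vep/2\in(0,1)$. Maximize the entropy
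\[
-\sum_{i<j}\big[W_{ij}\log W_{ij}+(1-W_{ij})\log(1-W_{ij})\big]
\]
over these matrices. The entropy has infinite slope at $0$ and $1$, so the optimal off-diagonal entries lie in $(0,1)$. Lagrange multipliers then give $W_{ij}=g(\beta_i+\beta_j)$ for $i\ne j$, where $g(x)=1/(1+e^{-x})$.

If $\beta_i<\beta_j$, then row $i$ has a strictly smaller sum than row $j$, as $n\ge3$. Hence $\beta_1\ge\dots\ge\beta_n$. Put $W_{ii}=g(2\beta_i)$. Since $g$ is increasing and log-concave, \eqref{eq:ordered} holds. Finally, take a subsequential limit as $\vep\to0$.
\end{proof}

\begin{Lemma}[Perturbation of an ordered matrix]\label{lem:perturb}
Let $W$ be ordered, with positive real row sums $d_1\ge\dots\ge d_n$, and define $\ell,S_2,m,\theta$ and $T$ from these row sums. Then $\sum_aW_{aa}\le\sqrt\ell$. Moreover, there is a symmetric matrix $W'$ with entries in $[0,1]$, and with the same row sums and diagonal as $W$, such that
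\[
T(W')\le\Big(1-\frac{\theta^7}{1152}\Big)m^2\ell+S_2+m^2\sqrt\ell .
\]
\end{Lemma}

\begin{proof}
For $a\le b$ we have $W_{ab}\ge W_{bb}\ge W_{aa}W_{bb}$. Summing over all pairs gives the first claim.

For any vectors $\phi$ and $\psi$, expanding $\sum_{a,b,c,e}W_{ab}W_{ce}(\phi_a-\phi_c)(\psi_b-\psi_e)$ in two ways gives
\begin{equation}\label{eq:identity}
\Big(\sum_ad_a\phi_a\Big)\Big(\sum_bd_b\psi_b\Big)-\ell\sum_{a,b}W_{ab}\phi_a\psi_b
=\sum_{a<c,\ b<e}\Delta_{acbe}(\phi_a-\phi_c)(\psi_b-\psi_e).
\end{equation}
Put $\Lambda=m^2\ell-T(W)$, and let $k_a=d_a^{-1}\sum_bW_{ab}d_b$ be the average degree of the neighbours of $a$. For $a<c$,
\[
d_ad_c(k_c-k_a)=\sum_{b<e}\Delta_{acbe}(d_b-d_e)\ge0 .
\]
So $k_a$ is non-decreasing in $a$, and \eqref{eq:identity} with $\phi=\psi=d$ becomes
\begin{equation}\label{eq:Lambda}
\ell\Lambda=\sum_{a<c,\ b<e}\Delta_{acbe}(d_a-d_c)(d_b-d_e)=\sum_{a<c}d_ad_c(k_c-k_a)(d_a-d_c),
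\end{equation}
where all terms are non-negative. If $\Lambda\ge\theta^6m^2\ell/96$, we take $W'=W$. From now on we assume that $\Lambda<\theta^6m^2\ell/96$.

Let $H=\{a:d_a>m\}$ and $L=[n]\setminus H$. Put $y_a=(d_a-m)_+$ and $z_a=(m-d_a)_+$. Then
\[
\sum_{a\in H}d_ay_a=\sum_{e\in L}d_ez_e=\theta m\ell,\qquad\vol(L)\ge\theta\ell .
\]

\medskip\noindent\emph{Step 1: few high vertices have small $k_a$.}
Let $H_0=\{a\in H:k_a\ge(1-\theta^2/8)m\}$ and $H_1=H\setminus H_0$. Since $\sum_cd_ck_c=m\ell$ and $k$ is non-decreasing, $\sum_{c\in L}d_ck_c\ge m\vol(L)$. Restricting \eqref{eq:Lambda} to $a\in H_1$ and $c\in L$ therefore gives
\[
\ell\Lambda\ge\frac{\theta^2m}{8}\vol(L)\sum_{a\in H_1}d_ay_a .
\]
Consequently,
\begin{equation}\label{eq:H1}
\sum_{a\in H_1}d_ay_a\le\frac{8\Lambda}{\theta^3m}<\frac{\theta^3m\ell}{12}.
\end{equation}
In particular $H_0$ is not empty. Since $d_ak_a\le\ell$, every $a\in H_0$ has $d_a\le2\ell/m$.

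\medskip\noindent\emph{Step 2: there is room between high and low vertices.}
Let $a_0=\min H_0$ and $L_0=\{e\in L:W_{a_0e}\le1-\theta/4\}$. By \eqref{eq:ordered}, $L_0$ is a final segment of $[n]$, and $W_{ae}\le1-\theta/4$ on $H_0\times L_0$. Using $\sum_by_b\le m^{-1}\sum_bd_by_b=\theta\ell$, we get
\[
\sum_eW_{a_0e}z_e=\sum_bW_{a_0b}y_b+d_{a_0}(m-k_{a_0})\le\theta\ell+\theta^2\ell/4 .
\]
Hence
\[
\sum_{e\in L\setminus L_0}z_e\le\theta\ell\,\frac{1+\theta/4}{1-\theta/4}\le\ell\Big(\theta+\frac{2\theta^2}{3}\Big).
\]
On the other hand, with $w_e=z_e/m\in[0,1)$ we have $z_e=d_ew_e/(1-w_e)\ge d_e(w_e+w_e^2)$. Since $\sum_ed_ew_e=\theta\ell$, Jensen's inequality gives
\[
\sum_{e\in L\setminus L_0}z_e\ge\ell(\theta+\theta^2)-2\vol(L_0).
\]
Comparing the two bounds yields $\vol(L_0)\ge\theta^2\ell/6$.

Now apply \eqref{eq:identity} with $\phi=y$ and with $\psi$ the indicator of $L_0$. The right-hand side is at most zero, so $\sum_{a\in H,e\in L_0}W_{ae}y_a\ge\theta m\vol(L_0)\ge\theta^3m\ell/6$. Together with \eqref{eq:H1}, this gives
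\begin{equation}\label{eq:P}
P:=\sum_{a\in H_0,\ e\in L_0}W_{ae}y_a\ge\frac{\theta^3m\ell}{12}.
\end{equation}

\medskip\noindent\emph{Step 3: moving weight.}
In this step $a,b$ range over $H_0$ and $c,e$ range over $L_0$. Put
\[
p_a=\sum_{b\ne a}W_{ab}\le\frac{2\ell}{m},\qquad q_e=\sum_{c\ne e}W_{ce}\le m,\qquad \bar p=\sum_ap_a\le\ell,\qquad \bar q=\sum_eq_e\le\ell .
\]
With $\kappa=\theta/8$, define
\[
W'_{ab}=\Big(1-\frac{\kappa\bar q}{\ell}\Big)W_{ab}\ \ (a\ne b),\qquad
W'_{ce}=\Big(1-\frac{\kappa\bar p}{\ell}\Big)W_{ce}\ \ (c\ne e),\qquad
W'_{ae}=W'_{ea}=W_{ae}+\frac{\kappa p_aq_e}{\ell},
\]
and leave all other entries unchanged. The row sums and the diagonal are preserved. The entries stay in $[0,1]$, because $\kappa p_aq_e/\ell\le\theta/4$. Moreover,
\[
T(W)-T(W')=\frac\kappa\ell\sum_{a\ne b,\ c\ne e}W_{ab}W_{ce}(d_a-d_c)(d_b-d_e)
\ge\frac\kappa\ell\sum_{a\ne b,\ c\ne e}W_{ab}W_{ce}y_ay_b .
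\]
In the last sum, the omitted terms with $a=b$ add up to at most $\ell S_2$. Those with $c=e$ add up to at most $\sqrt\ell\,T(W)\le\ell^{3/2}m^2$. By \eqref{eq:Lambda} we also have $\Lambda\ge(\kappa/\ell)\sum_{a,b,c,e}\Delta_{acbe}y_ay_b$. Adding the two estimates, we obtain
\[
m^2\ell-T(W')\ge\frac\kappa\ell\sum_{a,b,c,e}W_{ae}W_{cb}y_ay_b-S_2-m^2\sqrt\ell
=\frac{\kappa P^2}{\ell}-S_2-m^2\sqrt\ell .
\]
The lemma follows from \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(a) We have $\Cov(X_n,Y_n)\ge-m^2$. Also,
\[
(X_n-m)(Y_n-m)\ge-m\big[(X_n-m)_++(Y_n-m)_+\big],
\]
so $\Cov(X_n,Y_n)\ge-2\theta m^2$. This gives the lower bound.

For the upper bound, take a minimizer and let $H=\{a:d_a>t\}$, so that $\vol(H)\le\ell/4$. Edges with an endpoint outside $H$ contribute at most $2tS_2$ to $T$. At least $\ell/2$ directed edges have both endpoints outside $H$. By Lemma~\ref{lem:block}, every edge inside $H$ therefore has an endpoint in $B=\{a:d_a\ge\ell/(4t)\}$. Since $\vol(B)\le4tS_2/\ell$ and the graph is simple, these edges contribute at most $2\vol(B)\vol(H)\le2tS_2$. Thus $T_{\min}\le4tS_2$, which is the claim.

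(b) We must show that $\limsup T_{\min}/(m^2\ell)<1$. By passing to subsequences, we may assume that $m$ converges to a finite or infinite limit.

If the limit is finite, then $(X_n)$ is tight, and we may assume that $X_n\convd X$ and $m\to\E[X]+\eta$, where $\eta\ge0$ by Fatou's lemma. If $X$ were constant and $\eta=0$, we would have $\theta\to0$. So $\Cov(\Xu,\Xd)-\eta^2<0$, and Lemma~\ref{lem:tight}(b) gives the claim.

Now let $m\to\infty$. Let $W$ be the ordered matrix of Lemma~\ref{lem:entropy}, including its diagonal. Its row sums are $\tilde d_i=d_i+W_{ii}\in[d_i,d_i+1]$, and we mark their parameters by a tilde. The trace bound in Lemma~\ref{lem:perturb} gives $\tilde\ell\sim\ell$. Also $S_2\le\tilde S_2\le S_2+3\ell$, so $\tilde m\sim m$. It follows that
\[
\tilde\theta\ge\tilde\ell^{-1}\sum_id_i\big(1-(d_i+1)/\tilde m\big)_+\ge\theta-o(1).
\]
Take $W'$ from Lemma~\ref{lem:perturb} and delete its diagonal. The result is a fractional realization of the degrees $d_i$. Since $d_i\le\tilde d_i$ and $S_2=o(m^2\ell)$, Lemma~\ref{lem:round} gives
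\[
T_{\min}\le\big(1-\theta^7/1152+o(1)\big)m^2\ell .
\]

(c) By (a), $\rmin\ge-(m/\sigma)\,\E|X_n-m|/\sigma$. So \eqref{eq:criterion} is sufficient. If it fails, then $\theta m/\sigma$ is bounded away from zero along a subsequence. Since $\theta\le1$ and $m/\sigma$ is bounded, both $\theta$ and $m/\sigma$ are then bounded away from zero. By (b), $\limsup\rmin<0$ along this subsequence.
\end{proof}

\subsection{The most assortative realization}\label{sec:upper}

Let $V_i=\{v:2^i\le d_v<2^{i+1}\}$ and $n_i=|V_i|$ for $i\ge0$. The number of edges between two classes is limited by the volume of each class and by the number of pairs. This suggests the quantity
\[
\Phi=\sum_{i,j\ge0}2^{i+j}M_{ij},\qquad M_{ij}=\min\{2^in_i,\ 2^jn_j,\ n_in_j\}.
\]
Although these limits cannot in general be reached for all pairs of classes at once, only a constant factor is lost.

\begin{Theorem}[The largest sum of degree products]\label{thm:upper}
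For every graphical degree sequence,
\[
\Phi/10\le T_{\max}\le8\Phi .
\]
Consequently, $\rho(G_n)\sim\rho^-$ holds for every sequence of realizations if and only if $\Phi=o(S_2^2/S_1)$. When $m=o(\sigma)$, we have $\rho(G_n)\to0$ for every sequence of realizations if and only if $\Phi=o(S_3)$.
\end{Theorem}

\begin{proof}
There are at most $2M_{ij}$ directed edges from $V_i$ to $V_j$, and each contributes at most $4\cdot2^{i+j}$. This gives the upper bound.

For the lower bound, take a maximizer and let $k_u$ be the average degree of the neighbours of $u$. Then $T_{\max}=\sum_ud_u^2k_u\ge S_2$. We claim that any two distinct non-adjacent vertices $u,v$ satisfy
\begin{equation}\label{eq:nonedge}
d_v\le2k_u\qquad\text{or}\qquad d_u\le2k_v .
\end{equation}
Suppose not. Then $u$ has a neighbour $u'$ with $d_{u'}<d_v/2$. By Markov's inequality, more than $d_v/2$ neighbours of $v$ have degree less than $d_u$. One of these, say $v'$, lies outside $N[u']$, because $N[u']\setminus\{u\}$ has only $d_{u'}$ elements and $u$ is not a neighbour of $v$. Replacing $uu'$ and $vv'$ by $uv$ and $u'v'$ increases $T$ by $2(d_u-d_{v'})(d_v-d_{u'})>0$. This contradiction proves \eqref{eq:nonedge}.

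Let $e_{ij}$ count the pairs in $V_i\times V_j$ that are adjacent or equal, and let $p_{ij}=\#\{u\in V_i:2^j\le2k_u\}$. By \eqref{eq:nonedge}, $n_in_j\le e_{ij}+p_{ij}n_j+p_{ji}n_i$. For non-empty classes, multiplying by $M_{ij}/(n_in_j)$ gives $M_{ij}\le e_{ij}+2^ip_{ij}+2^jp_{ji}$. Therefore
\[
\Phi\le T_{\max}+S_2+2\sum_ud_u^2\sum_{j:\,2^j\le2k_u}2^j\le2T_{\max}+8\sum_ud_u^2k_u=10T_{\max}.
\]
The remaining statements follow from \eqref{eq:rho}. Indeed, $\rho(G)/\rho^-=1-T(G)S_1/S_2^2$, and $\ell\sigma^2\sim S_3$ when $m=o(\sigma)$.
\end{proof}

\section{Scale-free degree sequences}\label{sec:scalefree}

For regularly varying degrees we can find the leading constants. We state the results in Section~\ref{sec:range}, bound the constant that appears in them in Section~\ref{sec:constant}, and complete the proofs in Section~\ref{sec:proofs}.

\subsection{The range of Pearson's coefficient}\label{sec:range}

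Let $D$ take values in the positive integers, and let $x\mapsto\P(D>x)$ be regularly varying with index $-\gamma$, where $\gamma>1$. Put $\alpha=1/\gamma$ and $\mu_p=\E[D^p]$. The quantile function
\[
q(u)=\inf\{x\ge1:\P(D>x)\le u\},\qquad u\in(0,1],
\]
is regularly varying at zero with index $-\alpha$ \cite[Theorem 1.5.12]{BGT}. Let $X$ have the size-biased law $\P(X=k)=k\P(D=k)/\mu_1$.

\begin{Condition}[Power-law degrees]\label{cond}
~\\
(a) There are constants $0<c_1<c_2<\infty$ such that $c_1\le d_i/q(i/n)\le c_2$ for all $n$ and all $i\in[n]$.\\
(b) The sum $\ell$ is even, $\#\{i:d_i=k\}/n\to\P(D=k)$ for every $k$, and $d_{i_n}\sim q(i_n/n)$ whenever $i_n\to\infty$ and $i_n=o(n)$.
\end{Condition}

The largest degrees are thus prescribed only up to constant factors. The scale that governs $\rmax$ is the $h$-index of the degrees,
\[
h=\max\{i:d_i\ge i\},
\]
which equals $n^{1/(\gamma+1)+o(1)}$. For $1<\gamma<3$, put $f(x)=x^{-\alpha}$ and
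\begin{equation}\label{eq:K}
K_\gamma=\sup_w\int_0^\infty\!\!\int_0^\infty w(x,y)f(x)f(y)\,dx\,dy .
\end{equation}
The supremum is over the \emph{admissible} kernels, that is, the symmetric measurable functions $w\colon(0,\infty)^2\to[0,1]$ with $\int_0^\infty w(x,y)\,dy\le f(x)$ for all $x$. This is a transport problem with a capacity constraint, of the kind studied in \cite{KM}. Lemma~\ref{lem:K} shows that $0<K_\gamma<\infty$.

\begin{Theorem}[Range of Pearson's coefficient in scale-free graphs]\label{thm:range}
Under Condition~\ref{cond}, the degrees are graphical for large $n$, and the following hold.\\
(a) The minimum satisfies
\[
\rmin\sim-\frac{S_2^2}{S_1S_3}\quad\text{if }\mu_2=\infty,\qquad\qquad
\rmin\sim\frac{\Cov(\Xu,\Xd)}{\sigma^2}\quad\text{if }\mu_2<\infty .
\]
(b) If $\gamma<3$, then $T_{\max}\sim K_\gamma h^4$, and so
\[
\rmax=(1+o(1))\,\frac{(K_\gamma+o(1))h^4-S_2^2/S_1}{S_3}.
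\]
If $\gamma=3$ and $\mu_3=\infty$, then $\rmax\sim S_3^{-1}\sum_{i>h}d_i^3$. If $\mu_3<\infty$, then $\rmax\to1$.\\
(c) Uniformly in $r\in[\rmin,\rmax]$, there is a realization $G$ with $|\rho(G)-r|=o(|\rmin|)$.
\end{Theorem}

The two terms in the numerator in (b) have the same polynomial order when $4/(\gamma+1)=4/\gamma-1$, that is, when $\gamma=\gamma^*$. The resulting threshold needs only the first half of Condition~\ref{cond}.

\begin{Corollary}[Sharp threshold for forced negativity]\label{cor:threshold}
Suppose that the degrees are graphical and satisfy Condition~\ref{cond}(a).\\
(a) If $1<\gamma<\gamma^*$, then $\rho(G_n)\sim-S_2^2/(S_1S_3)$ for every sequence of realizations.\\
(b) If $\gamma^*<\gamma<3$, then $\rmax\asymp h^4/S_3$. In particular, assortative realizations exist for large $n$.
\end{Corollary}

For $q(u)\asymp u^{-\alpha}$, Condition~\ref{cond}(a) is the hypothesis of \cite[Theorem 1.1]{KSBL}, and $S_2^2/(S_1S_3)\asymp n^{1/\gamma-1}$ in (a). So that theorem extends from $\tau<7/3$ to $\tau<(1+\sqrt{17})/2$, with the leading constant identified, and it fails for larger $\tau$.

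\subsection{The constant $K_\gamma$}\label{sec:constant}

\begin{Lemma}[Bounds on $K_\gamma$]\label{lem:K}
For $1<\gamma<3$ we have $\bar K_\gamma-\frac14\le K_\gamma\le\bar K_\gamma$, where
\[
\bar K_\gamma=\frac{\gamma^2(\gamma+1)}{(\gamma-1)^3}+\frac{\gamma}{3-\gamma}-\frac{\gamma}{\gamma^2-\gamma+2}.
\]
\end{Lemma}

For example, $13.25\le K_2\le13.5$.

\begin{proof}
Let $R=\{(x,y):y\le f(x),\ x\le f(y)\}$. This region describes hubs that are joined to the vertices of highest degree. Its section at $x$ has length $f(x)$ for $x\le1$ and length $x^{-\gamma}$ for $x>1$. The capacity left at $x>1$ is $r(x)=x^{-\alpha}-x^{-\gamma}\in[0,1]$. Direct integration gives
\begin{equation}\label{eq:Kbar}
\iint_Rf(x)f(y)\,dx\,dy+\int_1^\infty rf^2
=\frac{1+\alpha}{(1-\alpha)^3}+\frac1{3\alpha-1}-\frac1{\gamma+2\alpha-1}=\bar K_\gamma .
\end{equation}

For the lower bound, split $(1,\infty)$ into consecutive intervals $I_k$ with $\int_{I_k}r=1$. Let $w=1$ on $R$, let $w(x,y)=r(x)r(y)$ on each $I_k\times I_k$, and let $w=0$ elsewhere. This kernel is admissible. If $\omega_k$ is the oscillation of $f$ on $I_k$, then $I_k\times I_k$ contributes
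\[
\Big(\int_{I_k}rf\Big)^2\ge\int_{I_k}rf^2-\frac{\omega_k^2}{4}.
\]
Since $\sum_k\omega_k=1$, the lower bound follows from \eqref{eq:Kbar}.

For the upper bound, put $\varphi(x)=f(x)^2/2$ for $x\ge1$. For $x<1$, put $\varphi(x)=\psi_x(f(f(x)))$, where $\psi_x(z)=f(x)z-z^2/2$ is increasing on $[0,1]$. Then $\varphi\ge0$ and $\int_0^\infty f\varphi<\infty$. The function
\[
g(x,y)=f(x)f(y)-\varphi(x)-\varphi(y)
\]
is non-negative on $R$ and non-positive outside $R$, as we check in three cases.
\begin{itemize}
\item For $x,y\ge1$ it equals $-(f(x)-f(y))^2/2$.
\item For $x<1\le y$ it equals $\psi_x(f(y))-\psi_x(f(f(x)))$, which is non-negative exactly when $y\le f(x)$.
\item For $x,y<1$ it is at least $(f(x)-1)(f(y)-1)$, because $\varphi(x)\le\psi_x(1)=f(x)-1/2$.
\end{itemize}
Every admissible $w$ therefore satisfies
\[
\iint w(x,y)f(x)f(y)\le\iint_Rg+2\int_0^\infty f\varphi=\iint_Rf(x)f(y)+2\int_1^\infty r\varphi=\bar K_\gamma .\qedhere
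\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:range} and Corollary~\ref{cor:threshold}}\label{sec:proofs}

We begin with estimates that use only Condition~\ref{cond}(a). Potter's theorem \cite[Theorem 1.5.6]{BGT} gives, for each $\delta>0$, a constant $C$ such that
\[
q(xu)/q(u)\le C\max(x^{-\alpha-\delta},x^{-\alpha+\delta})\qquad\text{whenever }u,xu\in(0,1].
\]
Hence $\ell\asymp n$. Since $d_h\ge h\ge d_{h+1}$ and $h^2\le\ell$, we also have $h\to\infty$, $h=o(n)$ and $h\asymp q(h/n)$. It follows that
\begin{equation}\label{eq:orders}
S_p=n^{\max(1,p/\gamma)+o(1)},\qquad h=n^{1/(\gamma+1)+o(1)} .
\end{equation}
Define $f_n(x)=d_{\lceil hx\rceil}/h$, with $f_n(x)=0$ for $x>n/h$. Then, with a new constant $C$,
\begin{equation}\label{eq:potter}
f_n(x)\le C\max(x^{-\alpha-\delta},x^{-\alpha+\delta}),\qquad x>0 .
\end{equation}
For a realization $A$, put $A_n(x,y)=A_{\lceil hx\rceil,\lceil hy\rceil}$, again extended by zero. Then
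\begin{equation}\label{eq:integral}
T(A)=h^4\iint A_n(x,y)f_n(x)f_n(y)\,dx\,dy,\qquad\int_0^\infty A_n(x,y)\,dy=f_n(x).
\end{equation}

\begin{Lemma}[Edges at very large and at small degrees]\label{lem:tails}
Under Condition~\ref{cond}(a), there are $C,\kappa>0$ such that, for all realizations and all $0<\vep\le1\le M$,
\[
\iint_{x\le\vep}A_n(x,y)f_n(x)f_n(y)\le C\vep^\kappa,\qquad
\iint_{x,y>M}A_n(x,y)f_n(x)f_n(y)\le\int_M^\infty f_n^3 .
\]
If $\gamma<3$, the last integral is at most $CM^{-\kappa}$. In all cases,
\begin{equation}\label{eq:Tupper}
T_{\max}\le\sum_{i>h}d_i^3+O(h^4).
\end{equation}
\end{Lemma}

\begin{proof}
Since $f_n$ is non-increasing and $A_n\le1$, \eqref{eq:integral} gives $\int A_n(x,y)f_n(y)\,dy\le\int_0^{f_n(x)}f_n$. For $x\le1$ we have $f_n(x)\ge1$. By \eqref{eq:potter} with $\alpha+\delta<1$, the first integral is then at most a constant times
\[
\int_0^\vep f_n(x)^{2-\alpha+\delta}\,dx\le C'\int_0^\vep x^{-(\alpha+\delta)(2-\alpha+\delta)}\,dx .
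\]
As $\alpha(2-\alpha)<1$, this gives the first bound for small $\delta$. The second follows from $2f_n(x)f_n(y)\le f_n(x)^2+f_n(y)^2$ and \eqref{eq:integral}. For $\gamma<3$, apply \eqref{eq:potter} with $3(\alpha-\delta)>1$. Finally, $\vep=M=1$ gives \eqref{eq:Tupper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For $\gamma<3$, Lemma~\ref{lem:tails} gives $T_{\max}=O(h^4)$. The vertices with $h/2<i\le h$ have degrees of order $h$. So some class $V_j$ with $2^j\asymp h$ contains at least a constant times $h$ vertices, and Theorem~\ref{thm:upper} gives $T_{\max}\asymp h^4$. By \eqref{eq:orders},
\[
h^4=n^{4/(\gamma+1)+o(1)},\qquad S_2^2/S_1=n^{\max(1,4/\gamma-1)+o(1)}=o(S_3).
\]
Thus $h^4=o(S_2^2/S_1)$ for $\gamma<\gamma^*$, while $S_2^2/S_1=o(h^4)$ for $\gamma^*<\gamma<3$. Now use \eqref{eq:rho}.
\end{proof}

From here on we assume all of Condition~\ref{cond}. The function $x\mapsto d_{\lceil nx\rceil}$ on $(0,1)$ is bounded by $c_2q(x)$. Hence the $p$th powers of the degrees are uniformly integrable when $\mu_p<\infty$. Together with Fatou's lemma, this shows that $S_p/n\to\mu_p\in(0,\infty]$ for all $p>0$. In particular, $X_n\convd X$ and $d_1=o(n)$. Also $h\sim q(h/n)$, so $f_n\to f$ pointwise. By monotonicity, this convergence is uniform on compact subsets of $(0,\infty)$.

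The next lemma lets us wire the large degrees as we please.

\begin{Lemma}[Completion]\label{lem:complete}
Under Condition~\ref{cond}, there is $M_0$ such that the following holds for large $n$. Let $V$ be a symmetric matrix with zero diagonal, entries in $[0,1]$ and row sums at most $d_i$, whose rows vanish when $d_i\le M_0$. Then the degrees are graphical, and $T_{\max}\ge T(V)-2S_2$.
\end{Lemma}

\begin{proof}
Choose a finite subset $J$ of the support of $X$ with $\P(X\in J)>1/2$. Put $M_0=\max J$ and $L=\{j:d_j\in J\}$. For large $n$ we have $\vol(L)\ge\ell/2$. For $i\notin L$, let $r_i=d_i-\sum_jV_{ij}$. The total $\bar r=\sum_{i\notin L}r_i$ is at most $\vol(L)$.

Give each pair $i\notin L$, $j\in L$ the weight $r_id_j/\vol(L)$. This is at most $2d_1M_0/\ell$, which tends to zero. Each vertex of degree $k\in J$ now lacks the same amount $k(1-\bar r/\vol(L))$. Spread this amount evenly over the other vertices of degree $k$, whose number tends to infinity. We obtain a fractional realization $W\ge V$, and Lemma~\ref{lem:round} applies.
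\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Graphicality is Lemma~\ref{lem:complete} with $V=0$. When $\mu_3=\infty$, \eqref{eq:mosigma} gives $\ell\sigma^2\sim S_3$.

\medskip\noindent\emph{Part (a).} If $\mu_2=\infty$, then $m\to\infty$ while the quartile $t$ stays bounded, so Theorem~\ref{thm:criterion}(a) applies. If $\mu_2<\infty$, then $m\to\E[X]$, and Lemma~\ref{lem:tight}(b) applies with $\eta=0$.

\medskip\noindent\emph{Part (b) for $\gamma<3$, upper bound.} Fix $\vep<1<M<N$. On $[\vep,N]^2$ we have $f_n=(1+o(1))f$. So the restriction of $A_n$ to this square is admissible after division by a factor $1+o(1)$, and the square contributes at most $K_\gamma+o(1)$ to the integral in \eqref{eq:integral}. The region $\vep\le x\le M$, $y>N$ contributes at most $f_n(N)\int_\vep^Mf_n^2$, and so does its mirror image. Lemma~\ref{lem:tails} covers the rest. Hence
\[
\limsup_{n\to\infty}\frac{T_{\max}}{h^4}\le K_\gamma+2C\vep^\kappa+CM^{-\kappa}+2f(N)\int_\vep^Mf^2 .
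\]
Let $N\to\infty$, and then $M\to\infty$ and $\vep\to0$.

\medskip\noindent\emph{Part (b) for $\gamma<3$, lower bound.} Fix $\delta\in(0,1)$. By monotone convergence, there is an admissible $w$, supported in some square $[\vep,N]^2$, whose value in \eqref{eq:K} is at least $K_\gamma-\delta$. Let $I_i=((i-1)/h,i/h]$, and put $V_{ii}=0$ and
\[
V_{ij}=(1-\delta)h^2\iint_{I_i\times I_j}w,\qquad i\ne j .
\]
Since $f_n/f\to1$ uniformly on $[\vep,N]$, the row sums are at most $d_i$ for large $n$. The non-zero rows belong to vertices whose degrees tend to infinity. The omitted diagonal cells cover an area $O(1/h)$ of the square. Lemma~\ref{lem:complete} therefore gives
\[
T_{\max}\ge\big((1-\delta)(K_\gamma-\delta)-o(1)\big)h^4-2S_2 .
\]
By \eqref{eq:orders}, $S_2=o(h^4)$ for $1<\gamma<3$. Letting $\delta\to0$ shows that $T_{\max}\sim K_\gamma h^4$.

\medskip\noindent\emph{Part (b) for $\gamma=3$ and $\mu_3=\infty$.} Let $B_n=\sum_{i>h}d_i^3$. By Fatou's lemma, $B_n/h^4=\int_1^\infty f_n^3\to\infty$. Also $B_n/n\to\infty$, since $\mu_3=\infty$ and any vertex of bounded degree eventually has index above $h$. So \eqref{eq:Tupper} gives $T_{\max}\le(1+o(1))B_n$.

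For the reverse inequality, fix $\lambda>1$ and consider the classes
\[
C_j=\{i>h:d_i>M_0,\ \lambda^j\le d_i<\lambda^{j+1}\}.
\]
If $|C_j|\ge\lambda^j+1$, give every pair in $C_j$ the weight $\lambda^j/(|C_j|-1)$. This class then contributes at least $\lambda^{3j}|C_j|\ge\lambda^{-3}\sum_{i\in C_j}d_i^3$ to $T$. The other non-empty classes have $\lambda^j\le h$. Their total contribution to $B_n$ is at most $\sum_{j:\lambda^j\le h}(\lambda^j+1)\lambda^{3j+3}=O(h^4)$. Degrees up to $M_0$ contribute $O(n)$ to $B_n$, and $S_2=O(n)$. By Lemma~\ref{lem:complete},
\[
T_{\max}\ge\lambda^{-3}B_n-O(h^4+n).
\]
Letting $\lambda\downarrow1$ gives $T_{\max}\sim B_n$. Since $S_2^2/S_1=O(n)$, we conclude that $\rmax\sim B_n/S_3$.

\medskip\noindent\emph{Part (b) for $\mu_3<\infty$.} Now $(X_n^2)$ is uniformly integrable and $\sigma^2\to\Var(X)>0$. For maximizers, Lemma~\ref{lem:tight}(a) gives $1-\rmax=\E[(X_n-Y_n)^2]/(2\sigma^2)\to0$.

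\medskip\noindent\emph{Part (c).} Any two realizations of the same degrees are connected by a sequence of switchings \cite{FHM}. By \eqref{eq:switch}, each switching changes $\rho$ by at most $2d_1^2/(\ell\sigma^2)$. By (a), $|\rmin|\asymp m^2/\sigma^2$, so it suffices to show that $d_1^2=o(m^2\ell)$. If $\mu_2=\infty$, this follows from $d_1^2\le S_2=m\ell$ and $m\to\infty$. If $\mu_2<\infty$, then $d_1^2=o(n)$ by uniform integrability.
\end{proof}

\section{Random graphs with i.i.d.\ degrees}\label{sec:iid}

Let the degrees be $n$ independent copies of $D$, where $\P(D>x)\sim cx^{-\gamma}$ and $\gamma>1$. If their sum is odd, we add one to the largest. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. For $p>\gamma$, put
\[
Z_p=\sum_{i\ge1}\Gamma_i^{-p/\gamma},
\]
which has a positive stable law of index $\gamma/p$.

\begin{Theorem}[Extreme values of Pearson's coefficient for i.i.d.\ degrees]\label{thm:iid}
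The degrees are graphical with probability tending to one, and the following hold.\\
(a) If $1<\gamma<\gamma^*$ and $G_n$ is any random simple graph with these degrees, then
\[
n^{1-1/\gamma}\rho(G_n)\convd-\frac{c^{1/\gamma}Z_2^2}{\mu_1Z_3}.
\]
(b) If $\gamma=\gamma^*$, then
\[
n^{1-1/\gamma}\rmax\convd\frac{c^{1/\gamma}}{Z_3}\Big(\frac{K_\gamma}{c}-\frac{Z_2^2}{\mu_1}\Big).
\]
The probability that an assortative realization exists tends to $\P(Z_2^2<K_\gamma\mu_1/c)\in(0,1)$.\\
(c) If $\gamma^*<\gamma<3$, then $(cn)^{3/\gamma-4/(\gamma+1)}\rmax\convd K_\gamma/Z_3$.\\
(d) If $\gamma=3$, then $\rmin\convp0$ and $\rmax\convp3/4$.\\
(e) If $\gamma>3$, then $\rmin\convp\Cov(\Xu,\Xd)/\Var(X)$ and $\rmax\convp1$.
\end{Theorem}

The limit in (a) is the one found in \cite{HHLS} for two particular random graph models. Below $\gamma^*$ it holds for every rule of wiring the given degrees into a simple graph, even a rule designed to maximize $\rho$.

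\begin{proof}
Apart from the parity correction, the ordered degrees have the same law as $d_i=q(\Gamma_i/\Gamma_{n+1})$, $i\in[n]$, and we use this representation. Almost surely $\Gamma_i/i\to1$, and then Condition~\ref{cond} holds with random $c_1,c_2$. So Theorem~\ref{thm:range} applies almost surely.

Since $q(u)\sim(c/u)^{1/\gamma}$, we have $h\sim(cn)^{1/(\gamma+1)}$. Also $S_1\sim\mu_1n$, and dominated convergence gives $S_p\sim(cn)^{p/\gamma}Z_p$ for $p>\gamma$. Substituting into Theorem~\ref{thm:range}, and using \eqref{eq:orders} to see which term dominates, gives (a), (b), (c) and (e). For the last statement of (b), we use that $Z_2$ has a positive density on $(0,\infty)$.

For $\gamma=3$, we have $d_i^3=O(n/i)$ uniformly in $i$, and $d_i^3\sim cn/i$ when $i\to\infty$ and $i=o(n)$. Hence
\[
S_3\sim cn\log n,\qquad\sum_{i>h}d_i^3\sim cn\log(n/h)\sim\tfrac34\,cn\log n .
\]
This proves (d).
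\end{proof}

\section{Discussion}\label{sec:discussion}

For degrees that are not nearly regular, Theorem~\ref{thm:criterion} shows that the mechanism found in \cite{HL} is the only one that can rule out disassortativity. For power laws, Theorem~\ref{thm:range} describes which values remain possible. When $\gamma<3$ they all tend to zero. When $\gamma<\gamma^*$, even their ratios tend to one.

In the latter range Pearson's coefficient cannot separate the two most different wirings. By Lemma~\ref{lem:tight}(a), all but a vanishing fraction of the edges of a maximizer join vertices of equal degree. By \cite[Theorem 3.2(a)]{HL}, its Spearman's rho, with ties broken at random, then tends to $1-\sum_k\P(X=k)^3>0$. Its Pearson coefficient is nevertheless negative, and asymptotically equal to that of the minimizer. This supports the recommendation in \cite{HL} to use rank correlations for heavy-tailed networks.

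Three points remain open. First, we have no criterion for nearly regular degrees, where $\sigma=o(m)$. The examples after Theorem~\ref{thm:criterion} show that it would have to take a different form. Second, the power $\theta^7$ in Lemma~\ref{lem:perturb} is unlikely to be optimal. Third, the constant $K_\gamma$ is characterized by \eqref{eq:K} and known explicitly to within $1/4$, but we have no closed form for it.

\end{document}
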